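\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rd}{{\textup{d}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\os}{{\omega^\sharp}}

\begin{document}

\title{The exact regularity of periodic delay orbits in the delay}
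\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albers and Seifert proved that a non-degenerate periodic orbit of a smooth vector field $X$ continues to periodic solutions $x_\tau$ of $\partial_tx(t)=X_t(x(t-\tau))$ which depend smoothly on the small delay $\tau$. We determine how smooth this dependence is. If $X$ lies in the ultradifferentiable class with weight $\omega$, then $\tau\mapsto x_\tau$ lies in the class with an explicit weight $\omega^\sharp$. Every smooth $X$ is covered by some $\omega$. Conversely, in every dimension $n\geq2$, every germ of class $\omega^\sharp$ is a coordinate of $x_\tau(0)$ for some $X$ of class $\omega$. For analytic vector fields, the germs that occur are precisely those with $k$-th derivative bounded by $C^{k+1}k!^2/(\log k)^k$, and we find the optimal exponential rate in this bound.
\end{abstract}

\maketitle

\section{Introduction}
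\label{sec:intro}

A non-degenerate periodic orbit of an ordinary differential equation depends on parameters as regularly as the equation does. In particular, analytic equations give analytic families of orbits. In this article we ask what replaces this principle when the parameter is a delay.

Let $S^1=\R/\Z$ and let $X:S^1\times\R^n\to\R^n$ be smooth. A \textit{delay orbit} with delay $\tau\in\R$ is a map $x:S^1\to\R^n$ satisfying
\begin{equation}
\label{eq:delay}
\partial_tx(t)=X_t(x(t-\tau)).
\end{equation}
We call it \textit{non-degenerate} if the linearization of \eqref{eq:delay} along $x$ has no non-zero 1-periodic solution. For $\tau=0$ this is the usual condition that $1$ is not a Floquet multiplier. Using polyfold theory, Albers and Seifert \cite[Theorem 1.1]{AS} showed that a non-degenerate orbit $x_0$ with delay $0$ belongs to a locally unique family of delay orbits $x_\tau$, and that $\tau\mapsto x_\tau$ is of class $\cC^\infty$.

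We measure regularity beyond $\cC^\infty$ following Braun--Meise--Taylor \cite{BMT}. A \textit{weight} is a continuous, increasing, concave function $\omega:[0,\infty)\to[0,\infty)$ such that $\log r=o(\omega(r))$ as $r\to\infty$ and $y\mapsto\omega(e^y)$ is convex on $[0,\infty)$. To a weight we associate
\begin{equation}
\label{eq:sharp}
\os(R):=\inf_{r\geq e}\Big(\omega(r)+R\,\frac{\log r}{r}\Big).
\end{equation}
For $\sigma\in\{\omega,\os\}$ and $c>0$ put
\[
W^\sigma_c(k):=\sup_{r\geq1}\,r^ke^{-c\sigma(r)}.
\]
A smooth map $f$ is \textit{of class $\cE_\sigma$} if for each compact subset of its domain there are $C,c>0$ such that $|\partial^\alpha f|\leq CW_c^\sigma(|\alpha|)$ on this subset for all $\alpha$. Our first result is the following.

\begin{theorem}
\label{thm:main}
Let $x_0$ be a non-degenerate 1-periodic orbit of $X$, and let $X$ be of class $\cE_\omega$ near the graph of $x_0$. Then there are $\tau_0,C,c>0$ such that \eqref{eq:delay} has a locally unique delay orbit $x_\tau$ for $|\tau|\leq\tau_0$, the map $(\tau,t)\mapsto x_\tau(t)$ is smooth, and
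\[
|\partial_\tau^k\partial_t^lx_\tau(t)|\leq C\,W_c^{\os}(k)\,W_c^\omega(l)\qquad\text{for all }k,l\geq0,\ |\tau|\leq\tau_0,\ t\in S^1.
\]
\end{theorem}

Every smooth vector field satisfies the hypothesis for some weight (Lemma~\ref{lem:classes}). So Theorem~\ref{thm:main} sharpens the theorem of Albers and Seifert without any additional assumption. The class $\cE_\os$ cannot be replaced by a smaller set of functions, because all of its members occur.

\begin{theorem}
\label{thm:realization}
Let $\omega$ be a weight, let $n\geq2$, and let $g:\R/\Z\to\R$ be of class $\cE_\os$. Then there are a vector field $X$ of class $\cE_\omega$ on $S^1\times\R^n$ and a smooth family $(x_\tau)_{\tau\in\R}$ of non-degenerate delay orbits whose first coordinate satisfies
\[
x^1_\tau(0)=g(\tau)\qquad\text{for all }\tau\in\R.
\]
The germs at $\tau=0$ of the functions $\tau\mapsto x_\tau^1(0)$ arising in Theorem~\ref{thm:main} are exactly the real germs of class $\cE_\os$.
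\end{theorem}

Here is what the two theorems say for the standard classes, with $k\geq2$; see Remark~\ref{rmk:examples}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
weight $\omega(r)$ & class of $X$ & exact class in $\tau$\\ \hline
$r$ & analytic & $|\partial_\tau^kx_\tau|\leq C^{k+1}k!^2/(\log k)^k$\\
$r^{1/s}$, $s>1$ & Gevrey of order $s$ & $|\partial_\tau^kx_\tau|\leq C^{k+1}k!^{s+1}/(\log k)^k$\\
$\log^p(e^p+r)$, $p>1$ & $\cE_\omega$ & $\cE_\omega$ (no loss)
\end{tabular}
\end{center}

For $n=1$ the bound of Theorem~\ref{thm:main} is still attained, up to its constants (Proposition~\ref{prop:scalar}). We do not know whether every germ of class $\cE_\os$ occurs in that case.

For analytic $X$ we also determine the exponential rate. It is governed by the behaviour of the undelayed orbit in complex time.

\begin{theorem}
\label{thm:analytic}
Let $X$ be analytic and $x_0$ non-degenerate. Suppose that $x_0$ extends holomorphically to the strip $\{|\Im t|<\rho\}$, and that $X$ continues holomorphically to a neighborhood of the graph of this extension. Then for every $0<\rho'<\rho$ there are $\tau_0,C>0$ such that
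\begin{equation}
\label{eq:analytic}
|\partial_\tau^kx_\tau(t)|\leq C\,\frac{k!^2}{(\rho'\log k)^k}\qquad\text{for all }k\geq2,\ |\tau|\leq\tau_0,\ t\in S^1.
\end{equation}
For every $\rho\in(0,\infty)$ there is an example with $n=1$ in which no such estimate holds with $\rho'>\rho$.
\end{theorem}

The class $\cE_\os$ always contains bump functions. Hence $x^1_\tau(0)$ may vanish for small $\tau\leq0$ and be positive for small $\tau>0$, even if $X$ is analytic. Without non-degeneracy, this flexibility affects the existence of orbits as well.

\begin{corollary}
\label{cor:closed}
For every closed set $D\subseteq\R/\Z$ there is an analytic vector field on $S^1\times\R^4$ which has a delay orbit with delay $\tau$ if and only if $\tau\bmod1$ lies in $D$.
\end{corollary}

Let us explain where \eqref{eq:sharp} comes from. For complex $\tau$, the shift by $\tau$ amplifies the $m$-th Fourier mode by up to $e^{2\pi|m\Im\tau|}$, while inverting $\partial_t$ gains a factor $1/|m|$. If the shift is cut off at frequency $N$, the equation therefore stays solvable on a strip $|\Im\tau|\lesssim(\log N)/N$. The cut-off causes an error of size $e^{-c\omega(N)}$. These two effects give the two terms in \eqref{eq:sharp}, and Theorem~\ref{thm:main} follows from the contraction principle and Cauchy's estimates (Section~\ref{sec:upper}).

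For the converse (Section~\ref{sec:realization}) we expand a given function of class $\cE_\os$ in the fractions $(2\pi im+e^{-2\pi im\tau})^{-1}$. Such an expansion is produced by a linear delay equation with $\tau$-dependent forcing. A second equation, whose state records the value of the delay, then removes $\tau$ from the vector field. Theorem~\ref{thm:analytic} is proved in Section~\ref{sec:analytic}, and Section~\ref{sec:manifolds} treats manifolds.

\section{Related results and literature}

\subsection{Persistence and smooth dependence}
The theorem of \cite{AS} was extended in several directions in Seifert's thesis \cite{Se}. Sieber \cite{Si} reduced periodic problems, even with state-dependent delay, to finite-dimensional equations with the same order of differentiability as the data; see also And\`o--Sieber \cite{AnS}. Yang--Gimeno--de la Llave \cite{YGL} proved persistence, with $\cC^{\ell+\mathrm{Lip}}$ dependence on parameters for each finite $\ell$, for a large class of functional perturbations of ordinary differential equations. Casal--Corsi--de la Llave \cite{CCL} constructed formal expansions in the delay for quasi-periodic solutions. These works allow more general equations than ours, and their conclusions concern finite or infinite differentiability, or formal series. We are not aware of a result in the literature that identifies the class of $\tau\mapsto x_\tau$.

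\subsection{Regularity beyond smoothness}
Nussbaum \cite{Nu} proved that periodic solutions of analytic equations with constant delay are analytic in time. This is the case $\omega(r)=r$, $k=0$ of Theorem~\ref{thm:main}. For variable delay it can fail \cite{MN}. Taylor coefficients growing like $(k/\log k)^k$, as in \eqref{eq:analytic}, are known as ``level $1^+$'' in the theory of difference equations, see Immink \cite{Im}. Malek \cite{Ma} found this level in singularly perturbed difference-differential equations with small step size. His results concern sectorial asymptotics of a different class of equations, but they are the closest precedent for our growth rate that we know.

Several of our tools are classical. Describing a class of functions by series that are holomorphic on shrinking domains goes back to Bernstein; see \cite{Zo} for Carleman classes and \cite{BL} for a related approach to Gevrey estimates in dynamics. Obtaining regularity in time from an artificial parameter is a variant of Angenent's trick \cite{An}. Expansions of non-analytic functions in simple fractions (Wolff--Denjoy series) have a long history, see for instance Leont'eva \cite{Le}, and so does approximation with preassigned poles \cite{Wa}. In our setting the poles are dictated by the equation, and we need coefficient bounds that match Theorem~\ref{thm:main}.

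\section{Ultradifferentiable classes}
\label{sec:classes}

Throughout, $\omega$ is a weight, and $C,c$ are positive constants which may change from line to line unless we fix them. Both functions $\sigma\in\{\omega,\os\}$ are non-negative, non-decreasing and concave. Hence $\sigma(r)/r$ is non-increasing, and
\begin{equation}
\label{eq:scaling}
\sigma(Ar)\leq A\sigma(r),\qquad A^kW^\sigma_c(k)\leq W^\sigma_{c/A}(k)\qquad\text{for }A\geq1.
\end{equation}
For each large $R$ choose $r(R)\geq e$ solving $R=r\omega(r)/\log r$. Then $r(R)\to\infty$, so $\sqrt R\leq r(R)\leq R$ for large $R$. Moreover,
\begin{equation}
\label{eq:compare}
\omega(r(R))\leq\os(R)\leq2\omega(r(R)).
\end{equation}
Indeed, on $[e,\infty)$ the first term in \eqref{eq:sharp} increases, the second decreases, and they agree at $r(R)$. In particular, $\log R=o(\os(R))$.

The next two lemmas are standard for $\cE_\omega$, see \cite{BMT,RS}. Since $\os$ need not be a weight in our sense, we prove them in the appendix.

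\begin{lemma}
\label{lem:fourier}
Let $\sigma\in\{\omega,\os\}$. A smooth function $f$ on a torus is of class $\cE_\sigma$ if and only if its Fourier coefficients satisfy $|\hat f(\xi)|\leq Ce^{-c\sigma(|\xi|)}$ for some $C,c>0$.
\end{lemma}

\begin{lemma}
\label{lem:classes}
\begin{enumerate}[(a)]
\item If $f$ is of class $\cE_\omega$ and $h$ is analytic, then $h$ and $f\circ h$ are of class $\cE_\omega$.
\item Near a compact set, every smooth map is of class $\cE_\omega$ for some weight $\omega$.
\item The classes $\cE_\omega$ and $\cE_\os$ are closed under products, and $\cE_\os$ contains the Gevrey class of order $3/2$.
\end{enumerate}
\end{lemma}

\begin{remark}
\label{rmk:examples}
For $\omega(r)=r^{1/s}$ with $s\geq1$, the number $W_c^\omega(k)^{1/k}$ is comparable to $k^s$, so $\cE_\omega$ is the Gevrey class of order $s$. Writing $L=\omega(r(R))$, we have $R=L^{s+1}/(s\log L)$ and $L\leq\os(R)\leq2L$. Hence $W_c^\os(k)^{1/k}$ is comparable to $k^{s+1}/\log k$: take $L=k$ for the lower bound, and treat $L\leq\sqrt k$ and $L>\sqrt k$ separately for the upper bound. For $\omega(r)=\log^p(e^p+r)$, the functions $\omega$ and $\os$ are comparable by \eqref{eq:compare}.
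\end{remark}

\section{The shift map for complex delay}

Let $H_p$ be the Sobolev space of loops in a complex vector space with norm
\[
\|x\|_p^2=\sum_{m\in\Z}(1+|m|)^{2p}|\hat x(m)|^2.
\]
Recall that $H_1$ embeds in $\cC^0$ and that multiplication is bounded on $H_1$. For real $\tau$ we write $S_\tau x=x(\cdot-\tau)$. This operator multiplies $\hat x(m)$ by $e^{-2\pi im\tau}$, so $\tau\mapsto S_\tau\in\cL(H_2,H_1)$ is Lipschitz continuous. Let $P_N$ be the projection onto the modes $|m|\leq N$. Then $\tau\mapsto S_\tau P_N$ extends to an entire function.

\begin{lemma}
\label{lem:shift}
Fix $0<\beta<1$ and put $\delta_N:=\frac{\beta\log N}{2\pi N}$ for $N\geq3$. If $|\Im\tau|\leq\delta_N$, then
\[
\|S_\tau P_N-S_{\Re\tau}\|_{\cL(H_2,H_1)}\leq N^{\beta-1},\qquad
\|S_\tau P_N-S_{\Re\tau}\|_{\cL(H_3,H_1)}\leq C\delta_N.
\]
\end{lemma}

\begin{proof}
The difference is a Fourier multiplier. Let $\mu_m$ be its modulus on the $m$-th mode. For $|m|>N$ we have $\mu_m=1\leq|m|/N$, which suffices for both claims. For $|m|\leq N$, convexity of the exponential function gives
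\[
\mu_m\leq N^{\beta|m|/N}-1\leq\tfrac{|m|}{N}(N^\beta-1)\leq|m|N^{\beta-1}.
\]
This proves the first claim and shows that $N^{\beta|m|/N}\leq1+|m|$. From $e^u-1\leq ue^u$ we then get $\mu_m\leq2\pi|m|\delta_N(1+|m|)$, which proves the second.
\end{proof}

\section{Holomorphic approximation and the proof of Theorem \ref{thm:main}}
\label{sec:upper}

We allow several delays, as this is needed in Section~\ref{sec:manifolds}. For $\tau\in\R^d$ put $S_\tau x=(S_{\tau_1}x,\dots,S_{\tau_d}x)$ and consider
\begin{equation}
\label{eq:several}
\partial_tx(t)=X_t(S_\tau x(t)),
\end{equation}
where $X$ maps an open subset of $S^1\times\R^{nd}$ to $\R^n$. Non-degeneracy is defined as before, and $\rd X$ denotes the derivative in the space variables. Theorem~\ref{thm:main} is the case $d=1$, $\tau_*=0$ of the following statement.

\begin{theorem}
\label{thm:several}
Let $x_*$ be a non-degenerate 1-periodic solution of \eqref{eq:several} for $\tau=\tau_*$, and let $X$ be of class $\cE_\omega$ near the graph of $S_{\tau_*}x_*$. Then for $\tau$ near $\tau_*$ there is a locally unique 1-periodic solution $x_\tau$. It is smooth in $(\tau,t)$, and for some $C,c>0$ and all $\alpha,l$,
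\[
|\partial_\tau^\alpha\partial_t^lx_\tau(t)|\leq C\,W_c^\os(|\alpha|)\,W_c^\omega(l).
\]
\end{theorem}

\begin{proof}
\textit{Step 1: A continuous family.}
On real loops, the map $(\tau,x)\mapsto\partial_tx-X(S_\tau x)$ from $\R^d\times H_2$ to $H_1$ is continuous near $(\tau_*,x_*)$, and so is its derivative in $x$. This derivative is a compact perturbation of $\partial_t$, hence Fredholm of index $0$. At $(\tau_*,x_*)$ it is injective and thus invertible. The implicit function theorem with a continuous parameter gives an open cube $I$ around $\tau_*$ and a continuous, locally unique family of solutions $x_\tau\in H_2$, $\tau\in I$. Uniqueness also holds in a $\cC^0$-neighborhood, since by \eqref{eq:several} uniformly close solutions with close delays are $\cC^2$-close.

After shrinking $I$, the operators
\[
L_\tau:=\partial_t-\rd X(S_\tau x_\tau)S_\tau:H_2\to H_1
\]
satisfy $\|L_\tau^{-1}\|\leq M$ for a constant $M$. By \eqref{eq:several}, the $x_\tau$ are bounded in $H_3$.

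\smallskip
\textit{Step 2: Approximating the vector field.}
Put $\epsilon_N:=\omega(N)/N$, and let $\delta_N$ be as in Lemma~\ref{lem:shift} with $\beta=\frac12$. Both sequences are non-increasing, and
\begin{equation}
\label{eq:small}
\epsilon_N\leq\omega(1),\qquad\delta_N=o(\epsilon_N),\qquad e^{-c\omega(N)}=o(\epsilon_N).
\end{equation}
Choose $\eta>0$ and a real trigonometric polynomial $\gamma$ with $|\gamma-S_{\tau_*}x_*|_\infty<\eta/4$ such that $X$ is of class $\cE_\omega$ near $\{(t,y):|y-\gamma(t)|_\infty\leq\eta\}$. Let
\[
K:=\{(t,y):|y-\gamma(t)|_\infty\leq\eta/2\},
\]
and shrink $I$ so that $K$ contains the graphs of all $S_\tau x_\tau$. Let $U_N$ be the open $a\epsilon_N$-neighborhood of $K$ in $\CC/\Z\times\CC^{nd}$. We claim that for small $a>0$ there are holomorphic maps $X^N:U_N\to\CC^n$ with
\begin{equation}
\label{eq:XN}
\|X^N\|_{\cC^3(U_N)}\leq C,\qquad\|X^N-X^{N-1}\|_{\cC^3(U_N)}+\|X^N-X\|_{\cC^3(K)}\leq Ce^{-c\omega(N)}.
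\end{equation}

Consider $f(t,\theta):=X_t(\gamma(t)+\eta\sin2\pi\theta)$, with the sine taken in each coordinate. This is a function on a torus. By Lemmas~\ref{lem:classes}(a) and~\ref{lem:fourier}, $|\hat f(\xi)|\leq Ce^{-c_1\omega(|\xi|)}$ for some $c_1>0$. Near $K$ we have $X=f\circ\kappa$, where
\[
\kappa(t,y):=\Big(t,\tfrac1{2\pi}\arcsin\tfrac{y-\gamma(t)}{\eta}\Big)
\]
is holomorphic on a fixed complex neighborhood of $K$ and real on $K$. Define
\[
X^N:=\sum_{|\xi|\leq N}\hat f(\xi)e^{2\pi i\xi\cdot\kappa}.
\]
On $U_N$ we have $|\Im\kappa|\leq Ca\epsilon_N$, and $|\xi|\epsilon_N\leq\omega(|\xi|)$ for $|\xi|\leq N$. So for small $a$ the summand with index $\xi$ has $\cC^3(U_N)$-norm at most $C(1+|\xi|)^3e^{-c_1\omega(|\xi|)/2}$. On $K$ this bound holds for all $\xi$. Since $\log r=o(\omega(r))$, summation gives \eqref{eq:XN}.

\smallskip
\textit{Step 3: Solving the truncated equation.}
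Let $0<b\leq b'\leq1$ be constants to be chosen, and put
\[
\Omega_N:=\{(\tau,s)\in\CC^d\times\CC/\Z:\ \Re\tau\in I,\ |\Im\tau|_\infty<\delta_N,\ |\Im s|<b\epsilon_N\}.
\]
For $(\tau,s)\in\Omega_N$ let $x^\circ:=x_{\Re\tau}(\cdot+\Re s)$, and let $\cB_N\subset H_2$ be the closed ball of radius $b'\epsilon_N$ around $x^\circ$. We look for a zero in $\cB_N$ of
\[
G^N(x):=\partial_tx-X^N\circ p_N(x),\qquad p_N(x)(t):=\big(t+s,\,S_\tau P_Nx(t)\big).
\]
The curve $p^\circ(t):=(t+\Re s,S_{\Re\tau}x^\circ(t))$ lies in $K$, and $\partial_tx^\circ=X\circ p^\circ$. The operator $L^\circ:=\partial_t-(\rd X\circ p^\circ)S_{\Re\tau}$ is conjugate to $L_{\Re\tau}$ by a real time shift, so $\|(L^\circ)^{-1}\|\leq M$.

By Lemma~\ref{lem:shift} and the $H_3$-bound on $x^\circ$,
\[
\|p_N(x)-p^\circ\|_1\leq C\big(|\Im s|+\|x-x^\circ\|_2+\delta_N\big).
\]
So if $b'$ is small, $N$ is large and $x\in\cB_N$, then $p_N(x)(t)$ lies in the ball of radius $a\epsilon_N/2$ around $p^\circ(t)$ for every $t$. If $p,\tilde p$ are two curves with this property whose derivatives are bounded in $L^2$, the mean value theorem, the chain rule and \eqref{eq:XN} give
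\begin{equation}
\label{eq:lipschitz}
\|X^N\circ p-X^N\circ\tilde p\|_1+\|\rd X^N\circ p-\rd X^N\circ\tilde p\|_1\leq C\|p-\tilde p\|_1.
\end{equation}
Using \eqref{eq:XN} and Lemma~\ref{lem:shift} once more, we obtain for $x\in\cB_N$
\begin{align*}
\|G^N(x^\circ)\|_1&\leq C\big(|\Im s|+\delta_N+e^{-c\omega(N)}\big),\\
\|\rd G^N(x)-L^\circ\|_{\cL(H_2,H_1)}&\leq C\big(b'\epsilon_N+\delta_N+e^{-c\omega(N)}+N^{-1/2}\big),
\end{align*}
with $C$ independent of $b,b',N$. By \eqref{eq:small} we can choose first $b'$, then $b$, and then $N_0$ such that for $N\geq N_0$ the second expression is at most $1/(2M)$ and the first is at most $b'\epsilon_N/(4M)$.

Then $x\mapsto x-(L^\circ)^{-1}G^N(x)$ maps $\cB_N$ to itself and has Lipschitz constant at most $\frac12$. Hence $G^N$ has a unique zero $x^N_{\tau,s}$ in $\cB_N$. It lies within $b'\epsilon_N/2$ of the center, and
\begin{equation}
\label{eq:aposteriori}
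\|x-x^N_{\tau,s}\|_2\leq2M\|G^N(x)\|_1\qquad\text{for all }x\in\cB_N.
\end{equation}
The map $G^N$ is holomorphic in $(\tau,s,x)$, its derivative in $x$ is invertible, and the center $x^\circ$ is continuous in $(\tau,s)$. By the holomorphic implicit function theorem and uniqueness, $x^N_{\tau,s}$ is holomorphic on $\Omega_N$. It is bounded in $H_2$ independently of $N$. For real $(\tau,s)$, inequality \eqref{eq:aposteriori} with $x=x^\circ$ shows that $x^N_{\tau,s}\to x_\tau(\cdot+s)$ as $N\to\infty$.

\smallskip
\textit{Step 4: Comparing consecutive truncations.}
We claim that for $N>N_0$,
\begin{equation}
\label{eq:difference}
\|x^N_{\tau,s}-x^{N-1}_{\tau,s}\|_2\leq Ce^{-c\omega(N)}\qquad\text{if }(\tau,s)\in\Omega_N,\ |\Im s|\leq b\epsilon_N/2.
\end{equation}
For real $s$, uniqueness gives $x^N_{\tau,s}=x^N_{\tau,0}(\cdot+s)$. By the identity theorem,
\[
\hat x^N_{\tau,s}(m)=e^{2\pi ims}\,\hat x^N_{\tau,0}(m)\qquad\text{on all of }\Omega_N.
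\]
The left side is bounded, so $|\hat x^N_{\tau,0}(m)|\leq Ce^{-2\pi|m|b\epsilon_N}$. Now let $|\Im s|\leq b\epsilon_N/2$ and write $x=x^N_{\tau,s}$. Then $|\hat x(\pm N)|\leq Ce^{-\pi b\omega(N)}$, and therefore
\[
\|p_N(x)-p_{N-1}(x)\|_1\leq CN^{3/2}e^{-\pi b\omega(N)}.
\]
We have $x\in\cB_N\subseteq\cB_{N-1}$ and
\[
G^{N-1}(x)=(X^N-X^{N-1})\circ p_N(x)+X^{N-1}\circ p_N(x)-X^{N-1}\circ p_{N-1}(x).
\]
By \eqref{eq:XN} and \eqref{eq:lipschitz}, the $H_1$-norm of this is at most $Ce^{-c\omega(N)}$. Now \eqref{eq:aposteriori} for $N-1$ gives \eqref{eq:difference}.

\smallskip
\textit{Step 5: Cauchy's estimates.}
Put $u_{N_0}(\tau,s):=x^{N_0}_{\tau,s}(0)$ and $u_N(\tau,s):=x^N_{\tau,s}(0)-x^{N-1}_{\tau,s}(0)$ for $N>N_0$. For real arguments, $x_\tau(s)=\sum_Nu_N(\tau,s)$. Let $\tau$ lie in a smaller concentric cube. Enlarging $N_0$ beforehand, we may assume that its distance to $\partial I$ exceeds $\delta_{N_0}$. With $k=|\alpha|$, we get from \eqref{eq:difference}
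\[
|\partial_\tau^\alpha\partial_s^lu_N|\leq Ce^{-3c_2\omega(N)}R_1^kR_2^l,\qquad R_1:=1+\frac{k}{\delta_N},\quad R_2:=1+\frac{2l}{b\epsilon_N},
\]
for some $c_2>0$. By \eqref{eq:sharp} with $r=N$, and by concavity of $\omega$,
\[
\os(R_1)\leq\omega(N)+1+4\pi k,\qquad\omega(R_2)\leq\omega(N)+R_2\epsilon_N\leq\omega(N)+\omega(1)+2l/b.
\]
Since $R^k\leq W^\sigma_{c_2}(k)e^{c_2\sigma(R)}$ for $R\geq1$, it follows that
\[
|\partial_\tau^\alpha\partial_s^lu_N|\leq C^{k+l+1}e^{-c_2\omega(N)}\,W_{c_2}^\os(k)\,W_{c_2}^\omega(l).
\]
This is summable over $N$, so $x_\tau(s)$ is smooth. The factor $C^{k+l}$ is absorbed by \eqref{eq:scaling}.
\end{proof}

\section{Prescribed families and the proof of Theorem \ref{thm:realization}}
\label{sec:realization}

We write $z=e^{2\pi it}$ and $q=e^{-2\pi i\tau}$. Let $F(\tau,t)=\sum_mF_m(\tau)z^m$ be smooth on the 2-torus. Since $|2\pi im+q^m|\geq1$ for real $\tau$, the linear equation
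\begin{equation}
\label{eq:linear}
\partial_tu(t)=-u(t-\tau)+F(\tau,t)
\end{equation}
has exactly one 1-periodic solution, namely
\begin{equation}
\label{eq:solution}
u_\tau(t)=\sum_{m\in\Z}\frac{F_m(\tau)}{2\pi im+q^m}\,z^m.
\end{equation}
We put $(TF)(\tau):=u_\tau(0)$. The main work in this section is to prove the following.

\begin{proposition}
\label{prop:onto}
For every $g:\R/\Z\to\R$ of class $\cE_\os$ there is a real function $F$ of class $\cE_\omega$ on the 2-torus with $TF=g$.
\end{proposition}

Fix $0<c\leq\frac18$, and set $A:=4/c$ and $c':=c/(32A)$. Let $\cA$ and $\cF$ be the Banach spaces of power series with finite norms
\[
\Big\|\sum_{\nu\geq0}a_\nu q^\nu\Big\|_\cA:=\sum_\nu|a_\nu|e^{c\os(\nu)},\qquad
\Big\|\sum_{m,k\geq0}F_{mk}z^mq^k\Big\|_\cF:=\sum_{m,k}|F_{mk}|e^{c'\omega(m+k)}.
\]
Elements of $\cF$ are of class $\cE_\omega$ by Lemma~\ref{lem:fourier}, and $T:\cF\to\cC^0(\R/\Z)$ is bounded. We first approximate a single monomial.

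\begin{lemma}
\label{lem:monomial}
There is $C>0$ such that for every $\nu\geq0$ there is $F^\nu\in\cF$ with
\[
\|F^\nu\|_\cF\leq Ce^{c\os(\nu)}\qquad\text{and}\qquad\|q^\nu-TF^\nu\|_\cA\leq\tfrac12.
\]
\end{lemma}

\begin{proof}
Since $Tq^\nu=q^\nu$, any finite set of indices can be handled by $F^\nu=q^\nu$. So let $\nu$ be large. With $r=r(\nu)$ as in Section~\ref{sec:classes}, put
\[
N:=\lceil Ar\rceil,\qquad J:=\lceil\omega(N)/\log N\rceil,\qquad L:=3J.
\]
From $\nu=r\omega(r)/\log r$ and $\log(4\pi N)\leq2\log r$ we get
\begin{equation}
\label{eq:choices}
\nu\,\frac{\log(4\pi N)}{N}\leq\frac c2\,\omega(r),\qquad\nu\leq\frac{NJ}{16},\qquad c'\omega(4N)\leq\frac c4\,\omega(r),
\end{equation}
where the last inequality uses \eqref{eq:scaling}. Moreover $L=o(N)$, and both $L$ and $\log N$ are $o(\omega(r))$ as $\nu\to\infty$.

For $j=1,\dots,L$ let
\[
m_j:=N+j\lfloor N/L\rfloor\in[N,2N],\qquad b_j(q):=-\frac{q^{m_j}}{2\pi im_j}.
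\]
Expand the product $\Pi:=\prod_{j=1}^L(1-b_j)$ into $2^L$ terms, and let $\Pi_J$ be the sum of those terms that contain at most $J$ factors $b_j$. Our approximation of $q^\nu$ is the rational function
\[
Q:=q^\nu\,\Pi_J/\Pi.
\]

\textit{The error.} On the disc $|q|\leq N^{1/(4N)}$ we have $|b_j|\leq N^{-1/2}\leq\frac12$. So $Q$ is holomorphic there, and by \eqref{eq:choices}
\[
|q^\nu-Q|=|q|^\nu\frac{|\Pi-\Pi_J|}{|\Pi|}\leq N^{J/64}\,4^L\,N^{-J/2}\leq N^{-J/4}\leq e^{-\omega(N)/4}.
\]
Thus the $k$-th Taylor coefficient of $q^\nu-Q$ has modulus at most $e^{-E_k/4}$, where $E_k:=\omega(N)+k(\log N)/N$. Since $\os(k)\leq E_k$ and $c\leq\frac18$,
\[
\|q^\nu-Q\|_\cA\leq\sum_{k\geq0}e^{-E_k/8}\leq9Ne^{-\omega(N)/8}\leq\tfrac12.
\]

\textit{The poles.} Put $\lambda(m):=\log(2\pi m)/m$. The zeros of $1-b_j$ form a regular $m_j$-gon on the circle $\log|q|=\lambda(m_j)$. On $[N,2N]$ we have $\lambda'\leq-(\log N)/(4N^2)$, and $|m_j-m_l|\geq|j-l|N/(2L)$. At a zero $\zeta$ of $1-b_j$ we therefore have, for $l\neq j$,
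\[
y_l:=\big|\log|b_l(\zeta)|\big|=m_l\,|\lambda(m_j)-\lambda(m_l)|\geq\frac{|j-l|\log N}{8L}\geq\frac{|j-l|}{L}.
\]
In particular the factors of $\Pi$ have no common zeros. Furthermore,
\[
\frac{1+|b_l(\zeta)|}{|1-b_l(\zeta)|}\leq\frac{e^{y_l}+1}{e^{y_l}-1}\leq1+\frac2{y_l}\leq\frac{3L}{|j-l|}.
\]
Using $(j-1)!\,(L-j)!\geq2^{1-L}(L-1)!$ and $L^L\leq e^LL!$, we arrive at
\begin{equation}
\label{eq:product}
\prod_{l\neq j}\frac{1+|b_l(\zeta)|}{|1-b_l(\zeta)|}\leq\frac{(3L)^{L-1}}{(j-1)!\,(L-j)!}\leq(6e)^L.
\end{equation}

\textit{Partial fractions.} The numerator of $Q$ has degree at most $\nu+2NJ<3NJ\leq\deg\Pi$. Hence
\[
Q=\sum_{j=1}^L\frac{p_j}{1-b_j}
\]
with polynomials $p_j$ of degree less than $m_j$. At a zero $\zeta$ of $1-b_j$,
\[
p_j(\zeta)=\frac{\zeta^\nu\,\Pi_J(\zeta)}{\prod_{l\neq j}(1-b_l(\zeta))},\qquad|\Pi_J(\zeta)|\leq2\prod_{l\neq j}(1+|b_l(\zeta)|).
\]
By \eqref{eq:choices} and \eqref{eq:product}, $|p_j(\zeta)|\leq2(6e)^Le^{c\omega(r)/2}$. The coefficient of $q^k$ in $p_j$ is the average of $p_j(\zeta)\zeta^{-k}$ over these $m_j$ zeros. As $|\zeta|>1$, it obeys the same bound.

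Now set $F^\nu:=\sum_j2\pi im_j\,p_j(q)\,z^{m_j}$. Then $TF^\nu=Q$ by \eqref{eq:solution}. There are at most $2NL$ monomials in $F^\nu$, each of total degree at most $4N$. So for large $\nu$, by \eqref{eq:choices} and \eqref{eq:compare},
\[
\|F^\nu\|_\cF\leq16\pi N^2L\,(6e)^L\,e^{3c\omega(r)/4}\leq e^{c\omega(r)}\leq e^{c\os(\nu)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onto}]
Write $g=\Re g_+$, where $g_+$ contains only non-negative powers of $q$. By Lemma~\ref{lem:fourier}, $g_+\in\cA$ if $c$ is small. By Lemma~\ref{lem:monomial}, the rules $Eq^\nu:=F^\nu$ and $\Delta q^\nu:=q^\nu-TF^\nu$ define bounded operators $E:\cA\to\cF$ and $\Delta:\cA\to\cA$ with $\|\Delta\|\leq\frac12$. By continuity, $TE=1-\Delta$ as maps from $\cA$ to $\cC^0(\R/\Z)$. Hence $F_+:=E(1-\Delta)^{-1}g_+$ satisfies $TF_+=g_+$. Equation \eqref{eq:linear} has real coefficients, so we can take $F:=\Re F_+$.
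\end{proof}

Equation \eqref{eq:linear} is not yet of the form \eqref{eq:delay}, because the forcing depends on $\tau$. The next lemma provides a scalar equation from whose state the delay can be read off.

\begin{lemma}
\label{lem:meter}
There are analytic functions $Y,Z:S^1\times\R\to\R$ and an analytic family $(v_\tau)_{\tau\in\R}$ of non-degenerate delay orbits of $Z$ such that $Y_t(v_\tau(t-\tau))=\tau$ for all $\tau$ and $t$.
\end{lemma}

\begin{proof}
Let $h(\tau):=\exp\int_0^\tau e^{-2\pi iu}\,\rd u$. This function is 1-periodic, has no zeros, and satisfies $h'=qh$. For $\psi(\tau,t):=\Re(h(\tau)z)$ it follows that
\begin{equation}
\label{eq:psi}
\partial_\tau\partial_t\psi=S_\tau\partial_t\psi=\Re(2\pi i\,qhz).
\end{equation}
Put $v_\tau(t):=\tau+\epsilon\psi(\tau,t)$ with small $\epsilon>0$. All error terms below are uniform in $(\tau,t)$. For fixed $t$, the map $\tau\mapsto v_\tau(t-\tau)$ has derivative $1+O(\epsilon)$, so it is a diffeomorphism of $\R$. Let $Y_t$ be its inverse, and define
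\[
Z_t(v):=\epsilon\,(\partial_t\psi)(Y_t(v),t).
\]
Then $Y$ and $Z$ are analytic, and $\partial_tv_\tau(t)=Z_t(v_\tau(t-\tau))$.

The linearized equation is $\partial_t\xi=aS_\tau\xi$, where
\[
a(t):=\rd Z_t(v_\tau(t-\tau))=\epsilon\,\partial_\tau\partial_t\psi(\tau,t)+O(\epsilon^2).
\]
The function $w:=\partial_\tau v_\tau$ has mean value $1$. Differentiating the equation for $v_\tau$ in $\tau$ gives $\partial_tw=aS_\tau w-\epsilon aS_\tau\partial_t\psi$. Let $\xi$ be a periodic solution of the linearized equation, with mean value $\mu$. Then $\chi:=\xi-\mu w$ has mean value $0$, and
\begin{equation}
\label{eq:chi}
\partial_t\chi=aS_\tau\chi+\mu\epsilon aS_\tau\partial_t\psi.
\end{equation}
Hence $\|\chi\|_\infty\leq\|\partial_t\chi\|_\infty\leq C\epsilon\|\chi\|_\infty+C|\mu|\epsilon^2$, and so $\|\chi\|_\infty\leq C|\mu|\epsilon^2$. Integrating \eqref{eq:chi} over $S^1$ and using \eqref{eq:psi}, we find
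\[
0=2\pi^2|h(\tau)|^2\epsilon^2\mu+O(|\mu|\epsilon^3).
\]
For small $\epsilon$ this forces $\mu=0$. Then $\chi=0$, and thus $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Take $F$ from Proposition~\ref{prop:onto} and $Y,Z,v_\tau$ from Lemma~\ref{lem:meter}. On $S^1\times\R^2$ define
\[
X_t(u,v):=\big(-u+F(Y_t(v),t),\ Z_t(v)\big).
\]
This is of class $\cE_\omega$ by Lemma~\ref{lem:classes}(a). With $u_\tau$ from \eqref{eq:solution}, the pairs $x_\tau:=(u_\tau,v_\tau)$ form a smooth family of delay orbits of $X$, and $u_\tau(0)=g(\tau)$.

The linearized system is triangular. For a periodic solution of it, the second component vanishes by Lemma~\ref{lem:meter}. The first then solves \eqref{eq:linear} with $F=0$ and vanishes too. So every $x_\tau$ is non-degenerate. For $n>2$ we add $n-2$ copies of the equation $\partial_tw(t)=-w(t-\tau)$ with the solution $w=0$.

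Finally, multiplying by a Gevrey cut-off function of order $3/2$ extends any germ of class $\cE_\os$ to a periodic function of this class, by Lemma~\ref{lem:classes}(c). So all these germs occur. By Theorem~\ref{thm:main} no others do.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
There is a function $g\geq0$ of Gevrey order $3/2$ with zero set $D$. To obtain it, take for each component of the complement of $D$ a non-negative function of Gevrey order $4/3$ which is positive exactly on that component. Add these functions with positive coefficients so small that the sum converges in the norm $\sup_k\|g^{(k)}\|_\infty/k!^{3/2}$.

By Lemma~\ref{lem:classes}(c) and Proposition~\ref{prop:onto} with $\omega(r)=r$, we have $g=TF$ for a real analytic $F$. For small $\eta>0$ the functions
\[
\tilde F(\tau,t):=\sum_me^{\eta|m|}F_m(\tau)z^m,\qquad\phi(t):=\sum_me^{-\eta|m|}z^m,\qquad V(\tau,t):=\Re\frac{qz}{2\pi i+q}
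\]
are real and analytic. Define
\[
X_t(v,y,u,p):=\big(-v+\cos2\pi t,\ \ (v-V(y,t))^2,\ \ -u+\tilde F(y,t),\ \ \phi(t-y)\,u\big).
\]
We solve the four delay equations in turn. The first has a unique periodic solution, and it satisfies $v(t-\tau)=V(\tau,t)$. The second has a non-negative right side, so its periodic solutions are the constants $y$ with $V(y,\cdot)=V(\tau,\cdot)$, that is, $y\in\tau+\Z$. The third then has the unique periodic solution \eqref{eq:solution}, with $\tilde F$ in place of $F$. The fourth has a periodic solution if and only if $\int_0^1\phi u\,\rd t=0$. By Parseval's identity this integral is $TF(\tau)=g(\tau)$.
\end{proof}

\section{A scalar example and the proof of Theorem \ref{thm:analytic}}
\label{sec:analytic}

\begin{proposition}
\label{prop:scalar}
The scalar vector field $X_t(x):=-x+\sum_{m\in\Z}e^{-\omega(|m|)}z^m$ is of class $\cE_\omega$. For every $\tau$ it has a unique delay orbit $x_\tau$, which is non-degenerate. For every non-empty open interval $I$ there is $c>0$ with
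\[
\sup_{I\times S^1}|\partial_\tau^kx_\tau(t)|\geq c\,W_5^\os(k)\qquad\text{for all }k\geq0.
\]
\end{proposition}

\begin{proof}
The first two statements follow from Lemma~\ref{lem:fourier} and \eqref{eq:solution}. For $m\geq1$,
\[
\hat x_\tau(m)=e^{-\omega(m)}\sum_{j\geq0}\frac{(-1)^jq^{jm}}{(2\pi im)^{j+1}}
\]
has period $1/m$ in $\tau$. The supremum of a periodic function bounds its Fourier coefficients. So for $m>1/|I|$ and $j\geq1$,
\begin{equation}
\label{eq:lower}
\sup_{I\times S^1}|\partial_\tau^kx_\tau(t)|\geq(2\pi jm)^k\,e^{-\omega(m)}\,(2\pi m)^{-j-1}.
\end{equation}
For $R\geq R_0$, with $R_0$ large, take $r=r(R)$, $m=\lceil r\rceil$ and $j=\lceil R/m\rceil$. Then $\omega(m)\leq2\omega(r)$ and
\[
(j+1)\log(2\pi m)\leq2(R/r+2)\log r\leq3\omega(r).
\]
By \eqref{eq:compare}, the right side of \eqref{eq:lower} is at least $R^ke^{-5\os(R)}$. Including the range $1\leq R<R_0$ changes the supremum over $R$ by a factor of at most $e^{5\os(R_0)}$.
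\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Choose $\rho_1<\rho$ and $\beta<1$ with $\rho'=\beta^3\rho_1$, and let $\delta_N$ be as in Lemma~\ref{lem:shift}. Let $\iota:H_2\to H_1$ be the inclusion. We replace the shift by an arbitrary operator $B\in\cL(H_2,H_1)$ and consider
\[
G(B,s,x):=\partial_tx-X_{\cdot+s}(Bx).
\]
This map is holomorphic near the compact set of points $(\iota,s,x_0(\cdot+s))$ with $s\in\CC/\Z$ and $|\Im s|\leq\rho_1$. It vanishes on this set by the identity theorem.

At these points the derivative in $x$ is Fredholm of index $0$. An element of its kernel is a periodic solution of the variational equation of $x_0$ on the line $\R+s$. It continues to a periodic holomorphic solution on the whole strip, and so it vanishes by non-degeneracy. Hence the derivative is invertible.

By compactness and the implicit function theorem, for all $B$ in a fixed neighborhood of $\iota$ and all these $s$ there is a unique zero $\Xi(B,s)$ in a ball of fixed radius around $x_0(\cdot+s)$. It is holomorphic and bounded, and on this ball
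\begin{equation}
\label{eq:Xi}
\|x-\Xi(B,s)\|_2\leq C\|G(B,s,x)\|_1.
\end{equation}
By Lemma~\ref{lem:shift} there are $\tau_0$ and $N_0$, with $\delta_{N_0}\leq\tau_0$, such that we may insert $B=S_\tau P_N$ whenever $N\geq N_0$, $|\Re\tau|<2\tau_0$ and $|\Im\tau|<\delta_N$. Put $x^N_\tau:=\Xi(S_\tau P_N,0)$. If $\tau_0$ is small, \eqref{eq:Xi} shows that $x_\tau^N\to x_\tau$ for real $\tau$.

For real $s$, uniqueness gives $\Xi(S_\tau P_N,s)=x_\tau^N(\cdot+s)$. As in Step 4 of the proof of Theorem~\ref{thm:several}, this implies $|\hat x_\tau^N(m)|\leq Ce^{-2\pi\rho_1|m|}$. By \eqref{eq:Xi},
\[
\|x_\tau^N-x_\tau^{N-1}\|_2\leq C\|S_\tau(P_N-P_{N-1})x_\tau^N\|_1\leq CN^2e^{-2\pi\rho_1N}\qquad\text{for }|\Im\tau|<\delta_N.
\]
Cauchy's estimates now give, for real $|\tau|\leq\tau_0$,
\[
|\partial_\tau^kx_\tau(t)|\leq Ck!\sum_{N\geq N_0}N^2e^{-2\pi\rho_1N}\Big(\frac{2\pi N}{\beta\log N}\Big)^k.
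\]
The terms with $N\leq k^\beta$ contribute at most $C(2\pi k^\beta/\beta)^k\leq Ck!\,(\rho'\log k)^{-k}$ to the sum. For $N>k^\beta$ we use $\log N\geq\beta\log k$ and $(2\pi N)^k\leq k!\,(\beta\rho_1)^{-k}e^{2\pi\beta\rho_1N}$. These terms contribute at most $Ck!\,(\beta^3\rho_1\log k)^{-k}$. This proves \eqref{eq:analytic}.

For the last statement, take the example of Proposition~\ref{prop:scalar} with $\omega(r)=2\pi\rho r$. It satisfies the hypotheses of the theorem. With $m=\lceil k/(2\pi\rho)\rceil$ and $j=\lceil k/\log k\rceil$, the right side of \eqref{eq:lower} is at least
\[
\Big(\frac{k^2}{\rho\log k}\Big)^ke^{-2k-o(k)}=\frac{k!^2}{(\rho\log k)^k}\,e^{-o(k)}.
\]
So \eqref{eq:analytic} fails for every $\rho'>\rho$ and every $\tau_0>0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:analytic} bounds the error of the expansion in a small delay. Let $k=\lfloor\rho'|\tau|^{-1}\log(1/|\tau|)\rfloor$. For small $|\tau|$ we have $\log k\geq\log(1/|\tau|)$, so the Taylor polynomial of degree $k-1$ at $\tau=0$ differs from $x_\tau$ by at most $Ck!/k^k=|\tau|^{(\rho'-o(1))/|\tau|}$.
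\end{remark}

\section{Generalization to manifolds}
\label{sec:manifolds}

Let $M\subseteq\R^n$ be an analytic submanifold. By the theorems of Whitney and Grauert--Morrey, every smooth or analytic manifold can be presented in this way. By Lemma~\ref{lem:classes}(a), the class $\cE_\omega$ is well defined on $M$ through analytic charts. We consider
\begin{equation}
\label{eq:manifold}
\partial_tx(t)=Z_t\big(x(t),x(t-\tau)\big),
\end{equation}
where $Z:S^1\times M\times M\to\R^n$ satisfies $Z_t(p,p')\in T_pM$. The equation in \cite[Section 8]{AS} is the case $Z_t(p,p')=f_t(p')X_t(p)$. The bundle $x_0^*TM$ is assumed to be trivial there, which we do not need.

\begin{theorem}[cf.~Theorem~\ref{thm:main}]
Let $Z$ be of class $\cE_\omega$, and let $x_0$ be a non-degenerate 1-periodic orbit of the vector field $Z_t(p,p)$ on $M$. Then the conclusions of Theorem~\ref{thm:main} hold for equation \eqref{eq:manifold}.
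\end{theorem}

\begin{proof}
Let $\pi$ be the nearest point projection onto $M$, which is analytic on a tubular neighborhood. There we define
\[
X_t(y,y'):=Z_t(\pi(y),\pi(y'))-(y-\pi(y)),
\]
a map of class $\cE_\omega$. Along every solution of $\partial_tx(t)=X_t(x(t),x(t-\tau))$ we have
\[
\partial_t|x-\pi(x)|^2=2\langle x-\pi(x),\partial_tx\rangle=-2|x-\pi(x)|^2.
\]
So the periodic solutions lie in $M$, and they are exactly those of \eqref{eq:manifold}. For $\tau=0$, the same identity shows that the linearized time-1-map induces a map of norm $e^{-1}$ on $\R^n/T_{x_0(0)}M$. Hence $x_0$ is non-degenerate in $\R^n$ as well. Now apply Theorem~\ref{thm:several} with $d=2$ and the delays $(0,\tau)$.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:classes}}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
If $|\hat f(\xi)|\leq Ce^{-c\sigma(|\xi|)}$, termwise differentiation gives
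\[
|\partial^\alpha f|\leq C(2\pi)^{|\alpha|}\,W^\sigma_{c/2}(|\alpha|)\sum_\xi e^{-c\sigma(|\xi|)/2}.
\]
The sum is finite because $\log r=o(\sigma(r))$. So $f$ is of class $\cE_\sigma$ by \eqref{eq:scaling}.

For the converse we first show that for every large $R$ there is $\kappa\geq0$ with
\begin{equation}
\label{eq:support}
\sigma(R')\geq\tfrac1{32}\sigma(R)+\kappa\log(R'/R)\qquad\text{for all }R'\geq1.
\end{equation}
For $\sigma=\omega$ this follows from convexity of $\omega(e^y)$. For $\sigma=\os$, let $r_0=r(R)$, and let $2\kappa$ be the right derivative of $\omega(e^y)$ at $y=\log r_0$. Convexity of $\omega(e^y)$ and concavity of $\omega$ give, for large $R$,
\[
\frac{\omega(r_0)}{2\log r_0}\leq2\kappa\leq\omega(r_0),\qquad\omega(r)\geq\omega(r_0)+2\kappa\log\frac r{r_0}\quad\text{for }r\geq1.
\]
For $r\geq e$ write
\[
R'\,\frac{\log r}{r}=\omega(r_0)\,u,\qquad u:=\frac{R'}{R}\cdot\frac{r_0}{r}\cdot\frac{\log r}{\log r_0}.
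\]
Note that $\omega(r_0)u\geq2\kappa u\geq\kappa\log(2u)$. If $r\geq\sqrt{r_0}$, then $2u\geq R'r_0/(Rr)$, and so
\[
\omega(r)+\omega(r_0)u\geq\tfrac12\omega(r)+\kappa\log\frac{R'r_0}{Rr}\geq\tfrac12\omega(r_0)+\kappa\log\frac{R'}R.
\]
If $r<\sqrt{r_0}$, then $2u\geq r_0^{1/4}R'/R$, and so
\[
\omega(r_0)u\geq\tfrac\kappa4\log r_0+\kappa\log\frac{R'}R\geq\tfrac1{16}\omega(r_0)+\kappa\log\frac{R'}R.
\]
Taking the infimum over $r$ and using \eqref{eq:compare} proves \eqref{eq:support}.

Now let $f$ be of class $\cE_\sigma$ and let $R=|\xi|$ be large. Integration by parts and \eqref{eq:scaling} give $|\hat f(\xi)|\leq CR^{-k}W_c^\sigma(k)$ for all $k$. For $k=\lfloor c\kappa\rfloor$, inequality \eqref{eq:support} yields
\[
R^{-k}W_c^\sigma(k)\leq e^{-c\sigma(R)/32}\sup_{R'\geq1}(R'/R)^{k-c\kappa}\leq Re^{-c\sigma(R)/32}\leq Ce^{-c\sigma(R)/64}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
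(a) Let $p$ vary in a compact set, let $k=|\alpha|\geq1$, and let $P$ be the Taylor polynomial of $f$ of degree $k$ at $h(p)$. On a complex polydisc of fixed radius around $p$ we have $|P\circ h|\leq C\sum_{j\leq k}W_c^\omega(j)\,C^j/j!$. By Cauchy's estimates,
\[
|\partial^\alpha(f\circ h)(p)|=|\partial^\alpha(P\circ h)(p)|\leq C^{k+1}\max_{j\leq k}k^{k-j}W_c^\omega(j).
\]
For $r\geq1$,
\[
k^{k-j}r^je^{-c\omega(r)}\leq\max(k,r)^ke^{-c\omega(r)}\leq e^{c\omega(k)}W_c^\omega(k).
\]
Since $\omega(k)\leq k\omega(1)$, the claim for $f\circ h$ follows from \eqref{eq:scaling}. Taking for $f$ the identity gives the claim for $h$.

(b) Choose $r_1\geq2$ and $r_{k+1}\geq2r_k$ such that $r_k$ bounds all derivatives of order $k$ on a compact neighborhood of the given set. Then $\omega(r):=\sum_{j\geq1}\log(1+r/r_j)$ is a weight, and $\omega(r_k)\leq(k-1)\log r_k+2$. Hence $W_1^\omega(k)\geq e^{-2}r_k$.

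(c) Replacing $r$ and $r'$ by their maximum in $r^j(r')^{k-j}e^{-c\sigma(r)-c\sigma(r')}$ shows that $W_c^\sigma(j)W_c^\sigma(k-j)\leq W_c^\sigma(k)$. The Leibniz rule and \eqref{eq:scaling} give the statement about products. Choosing $r=\sqrt R$ in \eqref{eq:sharp} gives $\os(R)=O(R^{2/3})$, which implies the last claim.
\end{proof}

\end{document}
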